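\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{times,amssymb,amsthm,amsmath,geometry,hyperref}

\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\rv}{rv}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\CK}{\mathcal K}
\newcommand{\CO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\bk}{\mathbf k}
\newcommand{\sub}{\subseteq}

\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Interpretable semisimple groups]{A short proof of the structure theorem for semisimple groups interpretable in valued fields}
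\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Halevi, Hasson and Peterzil proved that a definably semisimple group interpretable in a power bounded $T$-convex, $V$-minimal or $p$-adically closed field is, up to finite kernel and finite index, the product of a linear group over the valued field $K$ and a linear group over the residue field $\bk$. We give a short proof that does not use their local theory of interpretable groups. One computation with Jacobians at generic points treats $K$, $\bk$ and the value group together, and a group chunk argument disposes of $K/\CO$. Both factors turn out to be definably semisimple.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns three classes of non-trivially valued fields: $T$-convex expansions of power bounded o-minimal fields, $V$-minimal fields, and $p$-adically closed fields (those elementarily equivalent to a finite extension of $\mathbb Q_p$). A group interpretable in such a field may involve the field $K$, the residue field $\bk$, the value group $\Gamma$ and the quotient $K/\CO$ by the valuation ring. It is \emph{definably semisimple} if all its definable normal abelian subgroups are finite. By the main theorem of Halevi, Hasson and Peterzil \cite{HHP3}, such a group involves only $K$ and $\bk$, and it does so linearly.

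\begin{introtheorem}\label{T:main}
Let $\CK_0$ belong to one of the three classes, with underlying field $K_0$ and residue field $\bk_0$, and let $G$ be a definably semisimple group interpretable in $\CK_0$. For some finite $N\trianglelefteq G$, the group $G/N$ has definable normal subgroups $H_1,H_2$ with the following properties.
\begin{enumerate}
\item They commute, their intersection is trivial, and $H_1H_2$ has finite index in $G/N$.
\item For some $n$, $H_1$ embeds definably in $\GL_n(K_0)$ and $H_2$ embeds definably in $\GL_n(\bk_0)$.
\item Both are definably semisimple.
\end{enumerate}
Moreover, $H_1=G/N$ when $G$ has almost $\bk$-rank $0$, in particular when $\CK_0$ is $p$-adically closed.
\end{introtheorem}

Here \emph{almost $\bk$-rank $0$} means that, in a saturated extension, no infinite definable subset of $G$ has a definable finite-to-one map to a power of $\bk$. No saturation of $\CK_0$ is assumed.

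The proof in \cite{HHP3} rests on the infinitesimal subgroups constructed in \cite{HHP2}. It develops their topology and Lie theory, analyzes the definable subgroups of $(K/\CO)^n$, and then gives one argument for $K$ and two for each of $\Gamma$, $K/\CO$ and $\bk$. In residue characteristic $0$ it also needs uniform finiteness in the imaginary sorts. We use none of this. Our inputs are the basic tameness of the three classes of fields, the Baldwin--Saxl lemma, and one standard fact on semisimple groups over $\bk$.

The proof has two main steps. In Proposition \ref{P:Ad} we define, for $E=K,\bk,\Gamma$ at once, a representation $\Ad_E$ of $G$ by differentiating the maps $x\mapsto gxz$ at generic points. Derivatives make sense for finite-to-finite correspondences, so $G$ needs no topology and no preliminary finite quotient. The image of $\Ad_\Gamma$ is finite. If $G$ is definably semisimple, the Baldwin--Saxl lemma shows that $N=\ker\Ad_K\cap\ker\Ad_{\bk}$ involves neither $\Gamma$ nor $\bk$. In Proposition \ref{P:K/O} we show that $N$ does not involve $K/\CO$ either, because a parametrization by $K/\CO$ with the largest number of variables would produce an infinite normal abelian subgroup. It then follows quickly that $N$ is finite, and the two kernels give the two factors.

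\begin{remark}
Theorem 10.3 of \cite{HHP3} gives definable semisimplicity of the $\bk$-linear factor. That of the $K$-linear factor is stated in the introduction there, but is left open in \cite[Remark 10.4]{HHP3}. Theorem \ref{T:main} contains both versions.
\end{remark}

\noindent{\bf Previous work.}
No result of \cite{HHP1,HHP2,HHP3} is used below, but several of their ideas are. The reduction to four sorts and the local linearity of functions on $K/\CO$ come from \cite{HHP1,HHP2}. Lemmas \ref{L:product} and \ref{L:product2} are forms of the ``$D$-group'' property of \cite{HHP2}, and Lemma \ref{L:chunk} is a variant of the $K/\CO$ clause of its main theorem. That local theory is streamlined in \cite{HHP4}, which relies in turn on \cite{HHP3}. From \cite[\S\S7--8]{HHP3} we take the use of torsion in the $p$-adic case, the idea of multiplying a subgroup by a conjugate in the other cases, and the comparison with the automorphism group of a Lie algebra.

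Adjoint representations of definable groups appear in \cite{OPP,PPS,AH,GHM}. The use of finite conjugacy classes in their kernels follows \cite{PY,GHM}, as in \cite{HHP3}. Computing only at generic points is in the spirit of Weil's group chunk theorem.

\section{Preliminaries and Notation}

Fix a monster model $\CK\succ\CK_0$. We work in $\CK^{\mathrm{eq}}$ and say ``definable'' for ``interpretable with parameters''. Parameter sets $B$ are small and contain $K_0$. Models $M$ are small and include their imaginaries. Recall that if finitely many elements lie outside $\acl(B)$, then some model containing $B$ omits them all. We separate parameters by commas, so $xy$ always denotes a product.

\subsection{The setting}

We write the valuation additively as $v$ or multiplicatively as $|\cdot|$, with the maximum norm on $K^n$. The maximal ideal of $\CO$ is $\m$. The letter $\ell$ denotes a positive integer. Let $\rv_\ell:K\to \RV_\ell=K^\times/(1+\ell\m)\cup\{0\}$ be the natural map, and let $\RV$ be the union of the sorts $\RV_\ell$. Thus $\Gamma,\bk\sub\dcl(\RV)$.

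\begin{fact}\label{F:setting}
\leavevmode
\begin{enumerate}
\item $\CK$ is dp-minimal. Hence it is NIP and all definable sets have finite dp-rank \cite{DGL,Sim}.
\item $\Gamma$ and $\bk$ are stably embedded and eliminate imaginaries over $K_0$. The group $\Gamma$ is a pure ordered vector space over a field $\Lambda$, or a pure $\mathbb Z$-group (then put $\Lambda=\mathbb Q$). The field $\bk$ is finite, a pure algebraically closed field of characteristic $0$, or an o-minimal expansion of a real closed field \cite{vdD,HK,Clu}.
\item On each of $K,\bk,\Gamma$, algebraic closure over any $B$ satisfies exchange. (For $K$ see \cite[\S2]{AH} and \cite[Lemma 3.1]{Gag}.)
\end{enumerate}
\end{fact}

The words \emph{independent}, \emph{basis} and \emph{dimension} refer to these pregeometries.

For a finite non-empty $C\sub K$ and $a\notin C$, the ball around $a$ that is \emph{$\ell$-next to $C$} is
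\[
\{x:|x-a|<|\ell|\,|a-c|\}=c+\rv_\ell^{-1}(\rv_\ell(a-c)),
\]
where $c\in C$ is nearest to $a$. Our fields are $1$-h-minimal \cite[\S6]{CHR}, and we need the following consequences. Item (1) is part of the definition. For the others see \cite[2.5.3, 3.1.6, 3.2.2, \S5, 2.7.1]{CHR}, and \cite[\S2.3, \S3.1]{CHRV} in mixed characteristic.

\begin{fact}\label{F:hmin}
Let $A\sub K$.
\begin{enumerate}
\item For every $(A\cup\RV)$-definable $X\sub K$ there are $\ell$ and a finite $A$-definable $C$ such that each ball $\ell$-next to $C$ is contained in $X$ or disjoint from it.
\item $K\cap\acl(A)\sub\dcl(A\cup\RV)$.
\item For every $A$-definable $g:K\to K$ there are $\ell$ and a finite $A$-definable $C$ such that, on each ball $\ell$-next to $C$, $g$ is twice differentiable and
\[
|g(y)-g(x)|=|g'(x)|\,|y-x|,\qquad |g(y)-g(x)-g'(x)(y-x)|\le|\tfrac12 g''(x)|\,|y-x|^2 .
\]
\item A $B$-definable function $K^n\to K$ is $C^1$ near every tuple independent over $B$.
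\item In residue characteristic $0$, a definable chain of balls has non-empty intersection.
\end{enumerate}
\end{fact}

\begin{remark}\label{R:hmin}
By (1), infinite definable subsets of $K$ contain balls, and $K\cap\acl(A\cup\RV)\sub\acl(A)$. By (1) and (2), every non-empty $A$-definable subset of $K$ contains a set $c+\rv_\ell^{-1}(\rho)$ with $c\in\dcl(A\cup\RV)$ and $\rho\in\RV_\ell$, possibly $\rho=0$. Also, as $\Gamma$ is definably complete, a definable $\CO$-submodule of $K$ is $0$, $K$, $s\CO$ or $s\m$ for some $s\in K^\times$.
\end{remark}

\subsection{Coordinates and derivatives}

Let $E$ be $K$, $\bk$ or $\Gamma$, and let $F_E$ be $K$, $\bk$ or $\Lambda$ respectively. An element $x$ \emph{has $E$-coordinates over $B$} if it is interalgebraic over $B$ with a finite tuple $\xi$ from $E$. We then put $\dim(x/B)=\dim(\xi/B)$. This dimension is additive and is bounded by dp-rank. For any $B'\supseteq B$, some conjugate of $x$ over $B$ has the same dimension over $B'$ as over $B$.

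\begin{lemma}\label{L:coord}
If $E$ is $\bk$ or $\Gamma$, then every $x\in\acl(B\cup E)$ has $E$-coordinates over $B$ that lie in $\dcl(B,x)$.
\end{lemma}
\begin{proof}
Choose a $B$-formula $\varphi(u,\xi)$, with $\xi$ ranging over a power of $E$, which has finitely many solutions $u$ for every $\xi$ and such that $\{\xi:\varphi(x,\xi)\}$ is non-empty. A code for this set in $E$ is as required.
\end{proof}

Suppose that $\xi\in E^m$ is independent over $B$ and that $\eta\in E^r$ is algebraic over $B,\xi$. There is then a Jacobian matrix $\partial\eta/\partial\xi$ \emph{over $B$}, with entries in $F_E$, defined as follows.
\begin{itemize}
\item If $E=\Gamma$, then $\eta$ is a $\Lambda$-linear function of $\xi$ modulo the span of $\Gamma\cap\acl(B)$. Take its matrix.
\item If $E=\bk$ is algebraically closed, differentiate algebraic functions over $\bk\cap\dcl(B)$.
\item If $E=K$, or $E=\bk$ is o-minimal, take a $B$-definable relation containing $(\xi,\eta)$ with finite fibers over $E^m$. Near $(\xi,\eta)$ it is the graph of a $C^1$ function, whose germ does not depend on the relation. Take its derivative at $\xi$.
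\end{itemize}
To justify the last item for $K$, choose a model $M\supseteq B$ over which $\xi$ is independent. Each point of the fiber over $\xi$ is the value at $\xi$ of an $(M\cup\RV)$-definable function, and $\xi$ is independent over $M\cup\RV$. Apply Fact \ref{F:hmin}(4) to these functions and to the characteristic function of the set where they enumerate the fiber.

The usual rules hold in all cases.
\begin{enumerate}
\item[(D1)] Enlarging $B$ does not change $\partial\eta/\partial\xi$, provided $\xi$ stays independent. If $\xi=(\xi_1,\xi_2)$, then the $\xi_1$-block of $\partial\eta/\partial\xi$ is $\partial\eta/\partial\xi_1$ over $B,\xi_2$.
\item[(D2)] The chain rule holds. Consequently $\partial\eta/\partial\xi$ has rank $\dim(\eta/B)$: complete a basis of $\eta$ to an independent tuple interalgebraic with $\xi$.
\item[(D3)] Let $R_b\sub E^m\times E^r$ be a $B$-definable family of relations with finite fibers over $E^m$. There is a $B$-definable function $J$ such that $\partial\eta/\partial\xi$ over $B,b$ equals $J(b,\xi,\eta)$ whenever $(\xi,\eta)\in R_b$ and $\xi$ is independent over $B,b$.
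\end{enumerate}
A function into matrices over $\Lambda$ is called definable if it has finite image and definable fibers. In the third case above, (D3) follows from the $\varepsilon$--$\delta$ definition. In the first two it follows by compactness: the admissible triples $(b,\xi,\eta)$ form a type-definable set, and the linear or polynomial equations that compute the derivative at one of them do so at all those satisfying a suitable formula.

\subsection{Some group theory}

\begin{lemma}\label{L:BS}
Let $(A_t)$ be a definable family of subgroups of a definable group $G$. If $Y\sub G$ meets at most $m$ left cosets of each $A_t$, then it meets finitely many left cosets of $\bigcap_tA_t$. In particular, if the conjugacy classes of $G$ have bounded finite size, then $Z(G)$ has finite index.
\end{lemma}
\begin{proof}
By the Baldwin--Saxl lemma \cite[Lemma 1.3]{Poi}, there is $d$ such that every finite intersection of the $A_t$ is an intersection of $d$ of them. So $Y$ meets at most $m^d$ cosets of every finite intersection, and hence of the whole intersection.
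\end{proof}

The next two statements take place in $\CK_0$.

\begin{lemma}\label{L:ss}
Let $G$ be definably semisimple and let $H\trianglelefteq G$ be definable.
\begin{enumerate}
\item If $H$ is finite, then $G/H$ is definably semisimple.
\item If $H$ is nilpotent, then it is finite.
\item If $H$ has finite index, or embeds definably in $\GL_n(\bk_0)$, then $H$ is definably semisimple.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $A/H$ be a definable normal abelian subgroup. The conjugacy classes of $A$ have size at most $|H|$, so $Z(A)$ has finite index in $A$. As $Z(A)$ is normal in $G$, it is finite, and so is $A$.

(2) The center of $H$ is finite. Divide by it, and use (1) and induction on the class.

(3) Suppose that $A\trianglelefteq H$ is definable, infinite and abelian. In the second case replace $A$ by its definably connected component. Some product of finitely many $G$-conjugates of $A$ contains all of them: in the first case there are only finitely many, and in the second we take a product of maximal dimension. This product is definable and normal in $G$. It is nilpotent by Fitting's theorem, since each factor is abelian and normal in $H$. This contradicts (2).
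\end{proof}

\begin{fact}\label{F:Lie}
Suppose that $\bk_0$ is infinite and $Q\trianglelefteq P\le\GL_n(\bk_0)$ are definable. If $Q$ is definably connected and definably semisimple, and $C_P(Q)=1$, then $Q$ has finite index in $P$.
\end{fact}

Indeed, the Lie algebra $\mathfrak q$ of $Q$ is semisimple, and a definable automorphism of $Q$ is determined by its differential. So $P$ embeds definably in $\Aut(\mathfrak q)$, whose dimension is $\dim\mathfrak q=\dim Q$. See \cite[Theorem 2.34, Claim 2.8]{PPS} and \cite[Lemma 3.2]{OPP} for o-minimal fields, and \cite[\S\S13--14]{Hum} for algebraically closed ones.

\section{Definable functions on large balls}

A radius $r$ is \emph{large} if $r>|1/\ell|$ for all $\ell$. In residue characteristic $0$ this just means $r>1$. A \emph{large ball} is a closed ball in $K^n$ of large radius. For $a\in K^n$ write $\bar a=a+\CO^n$. We call $a$ \emph{spread over $B$} if $\bar a_i\notin\acl(B,(a_j)_{j\ne i})$ for every $i$.

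\begin{lemma}\label{L:spread}
\leavevmode
\begin{enumerate}
\item Every large ball contains a point spread over $B$.
\item If $a$ is spread over $B$, then every $(B\cup\RV)$-definable set $X\ni a$ contains a large ball around $a$.
\end{enumerate}
In particular, a definable subset of $K$ meeting infinitely many cosets of $\CO$ contains a large ball.
\end{lemma}
\begin{proof}
(1) Take a grid $S_1\times\dots\times S_n$ in the ball, where each $S_i$ consists of $t$ points in distinct cosets of $\CO$. A formula that allows at most $m$ values of $\bar a_i$, given the other coordinates, holds at no more than $mt^{n-1}$ of the $t^n$ points. So finitely many such formulas can be avoided, and compactness applies.

(2) Let $n=1$, and choose a model $M\supseteq B$ omitting $\bar a$. For $c\in K\cap M$ the set $(c+\ell^{-1}\CO)/\CO$ is finite and $M$-definable, so it does not contain $\bar a$. Hence $|a-c|$ is large, and Fact \ref{F:hmin}(1) applies.

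In general write $a=(a_1,a')$. The case $n=1$, over $B,a'$, gives a large ball $U_1\ni a_1$ with $U_1\times\{a'\}\sub X$. The set $\{y:U_1\times\{y\}\sub X\}$ is definable over $B$, $a_1$ and $\RV$. It contains $a'$, which is spread over $B,a_1$. Conclude by induction.
\end{proof}

\begin{lemma}\label{L:select}
Let $U$ be a large ball, $Z$ a definable set, and $R\sub U\times Z$ a definable relation whose fibers $R_x$, $x\in U$, are non-empty. Then $R$ contains the graph of a definable function on a large subball of $U$.
\end{lemma}
\begin{proof}
Write $Z$ as a definable image of a subset of $K^m$ and choose one coordinate at a time. This reduces us to $Z=K$. Let $a\in U$ be spread over a model $M$ defining $R$. By Remark \ref{R:hmin}, $R_a\supseteq f(a)+\rv_\ell^{-1}(\rho)$ for some $\rho$ and some $(M\cup\RV)$-definable function $f$. By Lemma \ref{L:spread}, $R_x\supseteq f(x)+\rv_\ell^{-1}(\rho)$ for all $x$ in a large ball. Fix $t\in\rv_\ell^{-1}(\rho)$ and take $x\mapsto f(x)+t$.
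\end{proof}

\begin{lemma}\label{L:affine}
Let $U\sub K^n$ be a large ball, and let $f:U\to K$ be a definable function mapping each coset of $\CO^n$ into finitely many cosets of $\CO$. On some large subball, $f$ is congruent modulo $\m$ to an affine function.
\end{lemma}
\begin{proof}
Extend $f$ and its partial derivatives by $0$ where they are undefined. Let $a\in U$ be spread over a model defining $f$. Apply Fact \ref{F:hmin}(3) to the restrictions of $f,\partial_1f,\dots,\partial_nf$ to the coordinate lines through $a$. Its conclusion holds within some large distance $r_0$ of $a$. This property of $a$ is definable over the model and $r_0$. So, by Lemma \ref{L:spread}, the conclusion holds along all coordinate lines in a ball $U'\sub U$ around $a$ of large radius $R\le r_0$.

For $x\in U'$, $|\partial_if(x)|$ is not large. Otherwise the values $f(x+je_i)$, $j\in\mathbb N$, would lie in distinct cosets of $\CO$. By compactness there is $\ell$ with $|\partial_if|\le|1/\ell|$ on $U'$ for all $i$. The equality in Fact \ref{F:hmin}(3), applied to $\partial_jf$, now gives $|\partial_i\partial_jf|\le 1/(|\ell|R)$ on $U'$.

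Choose a large $r$ with $r^2<|2\ell|R$. Within distance $r$ of $a$, each $\partial_jf$ varies by at most $r/(|\ell|R)$. Passing from $a$ to such a point $x$ one coordinate at a time, we obtain
\[
\Big|f(x)-f(a)-\sum_i\partial_if(a)(x_i-a_i)\Big|\le \frac{r^2}{|2\ell|R}<1.\qedhere
\]
\end{proof}

\section{The adjoint representations over $K$, $\bk$ and $\Gamma$}

In this section $G$ is any $K_0$-definable group and $E$ is one of $K,\bk,\Gamma$. Coordinates and dimension refer to $E$. Let $n$ be the largest value of $\dim(x/B)$, over all $B$ and all $x\in G$ having coordinates over $B$. It exists because $G$ has finite dp-rank.

\begin{definition}
A definable subgroup $A\le G$ is \emph{$E$-full} if $\dim(x/B,xA)=\dim(x/B)$ whenever $A$ is $B$-definable and $x\in G$ has coordinates over $B$. Here $xA$ is an element of $G/A$. Put
\[
C_E=\{g\in G: C_G(g)\text{ is $E$-full}\}.
\]
\end{definition}

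\begin{proposition}\label{P:Ad}
$C_E$ is the kernel of a definable homomorphism $\Ad_E:G\to\GL_n(F_E)$.
\end{proposition}

Being invariant under $\Aut(\CK/K_0)$, the set $C_E$ is therefore a $K_0$-definable normal subgroup. For $E=\Gamma$ it has finite index. For $E=K,\bk$ we may take $\Ad_E$ to be $K_0$-definable, since $\CK_0\prec\CK$. The proof needs two lemmas.

\begin{lemma}\label{L:product}
If $x,y\in G$ have coordinates over $B$ and $\dim(y/B,x)=n$, then $\dim(x/B,xy)=\dim(x/B)$.
\end{lemma}
\begin{proof}
Let $\xi$ be coordinates for $x$, and let $\xi'\sub\xi$ be a basis of $\xi$ over $B,xy$. Over $B,\xi'$ the element $xy$ is interalgebraic with $(x,y)$. So it has coordinates, and
\[
n\ge\dim(xy/B,\xi')=\dim(x/B,\xi')+n.
\]
Thus $x\in\acl(B,\xi')$, and $\dim(x/B)\le\dim(x/B,xy)$. The other inequality is trivial.
\end{proof}

\begin{lemma}\label{L:full}
Let $A\le G$ be $B_0$-definable. If some $y\in G$ with coordinates over $B_0$ satisfies $\dim(y/B_0,yA)=n$, then $A$ is full.
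\end{lemma}
\begin{proof}
Let $B$ and $x$ be as in the definition, and put $B'=B\cup B_0\cup\{y\}$. Conjugating $x$ over $B$, we may assume that $\dim(x/B')=\dim(x/B)$. Choose a conjugate $y'$ of $y$ over $B_0,yA$ with $\dim(y'/B',x)=n$. Then $a=y^{-1}y'$ lies in $A$ and $\dim(a/B',x)=n$. Since $xA\in\dcl(B',xa)$, Lemma \ref{L:product} gives $\dim(x/B,xA)\ge\dim(x/B',xa)=\dim(x/B)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:Ad}]
If $n=0$ then $C_E=G$, so assume $n>0$. Fix $B$ and the type over $B$ of a pair $(x,\xi)$, where $x\in G$, and $\xi\in E^n$ is independent and interalgebraic with $x$ over $B$. We call the realizations $(x,\xi),(y,\eta),\dots$ of this type \emph{points}, and denote them by their first entries. Several points are \emph{generic over $B'$} if their coordinates together are independent over $B'$.

\smallskip
\emph{The cocycle.} Let $g\in G$, let $x,y$ be generic over $B,g$, and define $z$ by $y=gxz$. Lemma \ref{L:product}, applied to $x^{-1}$ and $g^{-1}y$, shows that $\xi$ is independent over $B,g,z$. Over these parameters $\eta$ is interalgebraic with $\xi$. Put
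\[
T_g(y,x)=\partial\eta/\partial\xi\ \text{ over }B,g,z.
\]
This matrix is invertible, and $T_1(x,y)=T_1(y,x)^{-1}$. If $x,y,w$ are generic over $B,g,h$, then
\begin{equation}\label{E:cocycle}
T_h(w,y)\,T_g(y,x)=T_{hg}(w,x).
\end{equation}
To see this, write $w=hyz'=hgxzz'$. Two applications of Lemma \ref{L:product} show that $y$ is generic over $B,g,h,z$, and then over $B,g,h,z,z'$. By (D1) all three matrices can be computed over this last set, and \eqref{E:cocycle} is the chain rule.

\smallskip
\emph{The homomorphism.} Fix a point $o$. For $x,y$ generic over $B,o,g$, put
\[
\Ad_E(g)=T_1(o,y)\,T_g(y,x)\,T_1(x,o).
\]
By \eqref{E:cocycle}, the value is unchanged if $x,y$ are replaced by points generic over $B,o,g,x,y$. Any two choices can be compared with a third in this way, so $\Ad_E$ is well defined. It is a homomorphism, again by \eqref{E:cocycle}. Genericity is a type-definable condition, so by (D3) the graph of $\Ad_E$ is type-definable. (For $\Gamma$: there are finitely many values, with type-definable fibers.) By compactness $\Ad_E$ is definable.

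\smallskip
\emph{The kernel.} Keep $x,y$ generic over $B,o,g$. Write $y=gxz=xz_1$, and put $u=x^{-1}gx=z_1z^{-1}$. Over $g$, the element $u$ is interdefinable with the coset $x^{-1}C_G(g)$. By Lemma \ref{L:full}, $g\in C_E$ if and only if $\dim(x/B,g,u)=n$. On the other hand, $\Ad_E(g)=\Ad_E(1)$ if and only if $T_g(y,x)=T_1(y,x)$. We show that these conditions are equivalent.

If $\dim(x/B,g,u)=n$, then $\dim(x/B,g,u,z_1)=n$ by Lemma \ref{L:product}. Both matrices can then be computed over $B,g,z,z_1$, so they agree.

For the converse we give coordinates to $z$ and $z_1$. Choose a conjugate $(x',y')$ of the pair of points $(x,y)$ over $B,g,z$, and a conjugate $(x'',y'')$ over $B,z_1$, such that $x,y,x',x''$ are generic over $B,g$. Work over $B'=B\cup\{g,x',x''\}$. Then $(\xi,\eta)$ is independent. As $y'=gx'z$ and $y''=x''z_1$, the element $z$ is interalgebraic with $\eta'$, and $z_1$ with $\eta''$.

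In particular $(\xi,\eta')$ is independent, and by (D1) the $\xi$-block of $\partial\eta/\partial(\xi,\eta')$ is $T_g(y,x)$. By the chain rule, the kernel of the rank $n$ matrix $\partial\eta'/\partial(\xi,\eta)$ is therefore the graph of $T_g(y,x)$. Likewise, the kernel of $\partial\eta''/\partial(\xi,\eta)$ is the graph of $T_1(y,x)$. If these agree, then $\partial(\eta',\eta'')/\partial(\xi,\eta)$ has rank $n$, so $\dim(z,z_1/B')=n$ by (D2). Hence
\[
\dim(x/B,g,u)\ge\dim(x/B',z,z_1)=\dim(x,y/B',z,z_1)=2n-n=n.\qedhere
\]
\end{proof}

Call a set $X$ \emph{$E$-free} if $X\cap\acl(B\cup E)\sub\acl(B)$ for all $B$. By saturation, every definable map from a subset of $E$ into such a set has finite image.

\begin{corollary}\label{C:free}
Let $E$ be $\bk$ or $\Gamma$, and let $S=C_G(C_E)$.
\begin{enumerate}
\item If $x\in G\cap\acl(B\cup E)$, then $xS\in\acl(B)$.
\item If $G(\CK_0)$ is definably semisimple, then $C_{\bk}$ is $\bk$-free and $G$ is $\Gamma$-free.
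\end{enumerate}
\end{corollary}
\begin{proof}
(1) Choose a $B$-definable set $Y$ with $x\in Y\sub G\cap\acl(B\cup E)$. Let $y\in Y$ and $g\in C_E$. By Lemma \ref{L:coord}, both $y$ and the coset $yC_G(g)$ have coordinates over $B,g$. By fullness and additivity the coset has dimension $0$, so it is algebraic over $B,g$. By compactness, $Y$ meets a finite number of cosets of $C_G(g)$, bounded independently of $g\in C_E$. By Lemma \ref{L:BS}, it meets finitely many cosets of $S$.

(2) The group $S\cap C_E=Z(C_E)$ is $K_0$-definable, normal and abelian, hence finite. So every $x\in C_E$ is algebraic over $K_0,xS$, and $C_E$ is $E$-free by (1). Finally, $G$ is a finite union of translates of $C_\Gamma$ by elements of $G(\CK_0)$.
\end{proof}

\section{Groups involving $K/\CO$}

The aim of this section is the following.

\begin{proposition}\label{P:K/O}
Let $G$ be a $K_0$-definable group with $G(\CK_0)$ definably semisimple. Let $L\trianglelefteq G$ be $K_0$-definable, $\Gamma$-free and $\bk$-free. For every infinite definable $X\sub L$ there is a definable finite-to-one map from a ball of $K$ into $X$.
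\end{proposition}

We show that the only obstruction is a map of the following kind, and that such a map contradicts definable semisimplicity.

\begin{definition}
An \emph{$n$-chart} in $X$, for $n\ge1$, is a definable map $c$ from a large ball $U\sub K^n$ to $X$ such that $c$ is constant on cosets of $\m^n$ and the relation $\{(\bar a,c(a)):a\in U\}$ is finite-to-finite.
\end{definition}

\begin{lemma}\label{L:dichotomy}
Let $X$ be an infinite definable set that is $\Gamma$-free and $\bk$-free. Then there is either a definable finite-to-one map from a ball of $K$ into $X$, or a $1$-chart in $X$.
\end{lemma}
\begin{proof}
First, $X$ is $\RV$-free. Let $e\in X\setminus\acl(B)$ and let $\rho$ be a finite tuple from $\RV$. Since $X$ is $\Gamma$-free, some model $M$ containing $B$ and $v(\rho)$ omits $e$. A fiber of $v$ on $\RV_\ell$ over a point of $M$ is finite or in $M$-definable bijection with $\bk^\times$, so $\rho\in\acl(M\cup\bk)$. Since $X$ is $\bk$-free, $e\notin\acl(M,\rho)$.

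Next, take a definable $F:K^m\to X$ with infinite image and with $m$ minimal. Let $M$ be a model defining $F$ and $X$, and let $e\notin M$ be in the image. Suppose that $m>1$, and write $e=F(a,b)$ with $b\in K$. By minimality $F(a,K)$ is finite, so the set $X_0$ of conjugates of $e$ over $M,a$ is finite. It is disjoint from $M$, and hence from $\acl(M\cup\RV)$. By Remark \ref{R:hmin},
\[
\{y:F(a,y)\in X_0\}\supseteq f(a)+\rv_\ell^{-1}(\rho)
\]
for some $\rho$ and some $(M\cup\RV)$-definable $f:K^{m-1}\to K$. Choose a model $M'\supseteq M$ that is disjoint from $X_0$ and contains $\rho$ and the parameters of $f$. Choose $t\in M'$ with $\rv_\ell(t)=\rho$. The $M'$-definable map $x\mapsto F(x,f(x)+t)$ sends $a$ outside $M'$, so it has infinite image. This contradicts minimality.

Thus $m=1$. Write $e=F(a)$, so that $a\notin M$. Consider the $\CO$-modules
\[
I(x)=\{t\in K:F\text{ is constant on }x+t\CO\},\qquad I=I(a)\ne K.
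\]
The module $I$ is definable over $\Gamma$. By Fact \ref{F:hmin}(1), $I(x)=I$ throughout an $(M\cup\RV)$-definable ball $\beta\ni a$. The set $F(\beta)$ is infinite, since $e\notin\acl(M\cup\RV)$.

If $I=0$, then the fibers of $F$ in $\beta$ contain no balls, so they are finite. Otherwise rescale the variable so that $I$ is $\m$ or $\CO$. Each set $F(\beta\cap(x+\CO))$ is then a definable image of a subset of $\bk$, so it is finite. Hence $\beta$ meets infinitely many cosets of $\CO$ and contains a large ball $U$. A fiber of $F$ in $U$ contains no large ball, so it meets only finitely many cosets of $\CO$. Thus $F$ is a chart on $U$.
\end{proof}

To prove Proposition \ref{P:K/O}, it remains to show that there is no chart in $L$. \textbf{For the rest of this section, suppose that there is an $n$-chart in $L$, with $n$ maximal.} The maximum exists because $n$ is at most the dp-rank of $L$.

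\subsection{A chart that is a homomorphism}

\begin{lemma}\label{L:product2}
Let $c,c'$ be $B$-definable $n$-charts in $L$, and let $(a,b)$ be a point of the product of their domains that is spread over $B$. Then $a$ is spread over $B,z$, where $z=c(a)c'(b)$.
\end{lemma}
\begin{proof}
Suppose, say, that $\bar a_1\in\acl(B',z)$, where $B'=B\cup\{a_2,\dots,a_n\}$. Then $z$ is interalgebraic with $(\bar a_1,\bar b)$ over $B'$. This is witnessed by a formula, and $(a_1,b)$ is spread over $B'$. By Lemma \ref{L:spread}, the map $(t,y)\mapsto c(t,a_2,\dots,a_n)c'(y)$ is an $(n+1)$-chart on a large ball around $(a_1,b)$, a contradiction.
\end{proof}

\begin{lemma}\label{L:chunk}
There is an $n$-chart $h:V\to L$, with $V$ a large ball around $0$, that is a homomorphism from $(V,+)$.
\end{lemma}
\begin{proof}
Let $c:U\to L$ be a $B$-definable $n$-chart, and let $(a,b)\in U^2$ be spread over $B$. Lemma \ref{L:product2}, for the charts $c(\cdot)^{-1}$ and $c$, shows that $a$ is spread over $B,c(a)^{-1}c(b)$. So the condition
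\[
c(x)c(a)^{-1}c(y)\in c(U),
\]
which holds at $(a,b)$, holds on $U_1\times\{b\}$ for some large ball $U_1\ni a$. Since $b$ is spread over $B,a$, it holds on $U_1\times U_2$ for some large ball $U_2\ni b$.

By Lemma \ref{L:select}, on a large ball in $K^{2n}$ we have $c(x)c(a)^{-1}c(y)=c(f(x,y))$ with $f$ definable. Since $c$ is a chart, Lemma \ref{L:affine} applies to the coordinates of $f$, and changing $f$ modulo $\m^n$ does not change $c\circ f$. So we may take $f$ to be affine. Thus there are $x_0,y_0,f_0\in U$, matrices $P,Q$ over $K$, and a large ball $W\ni0$ such that
\[
c(x_0+s)\,c(a)^{-1}c(y_0+t)=c(f_0+Ps+Qt)\qquad(s,t\in W).
\]
Define a chart on $U-f_0$ by $h(u)=c(x_0)^{-1}c(f_0+u)\,c(y_0)^{-1}c(a)$. Then
\[
h(Ps+Qt)=\big[c(x_0)^{-1}c(x_0+s)\big]\,\big[c(a)^{-1}c(y_0+t)\,c(y_0)^{-1}c(a)\big].
\]
Setting $t=0$, and then $s=0$, identifies the two brackets as $h(Ps)$ and $h(Qt)$. Hence $h(u+u')=h(u)h(u')$ for $u\in PW$ and $u'\in QW$.

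It remains to find a large ball $V\ni0$ inside $PW\cap QW$. The chart $s\mapsto c(x_0+s)=c(x_0)h(Ps)$ has finite image on the module $\{s\in W:Ps\in\CO^n\}$. This module therefore has finite image in $(K/\CO)^n$, and so lies in $\ell^{-1}\CO^n$ for some $\ell$. As $W$ is large, scaling shows that $Ps\in\CO^n$ implies $s\in\ell^{-1}\CO^n$ for all $s\in K^n$. So $P$ is invertible and $PW\supseteq\ell W$. The same argument applies to $Q$.
\end{proof}

Fix such an $h$. Its image $H$ is an infinite definable abelian group. We use it to find an infinite $K_0$-definable normal abelian subgroup of $G$, which is the desired contradiction.

\subsection{The $p$-adically closed case}

Let $V_0=\bigcup_\ell\ell^{-1}\CO^n$. This is a $\mathbb Q$-vector space contained in every large ball around $0$, and $V_0/\CO^n$ is countably infinite. Since $h$ is a chart, $h(\CO^n)$ is finite and $\ker h$ has finite image in $(K/\CO)^n$. It follows that $T=h(V_0)$ is the torsion subgroup of $H$, and that $T$ is divisible and countably infinite.

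The group $T$ does not depend on $h$. Indeed, let $h'$ be another chart as in Lemma \ref{L:chunk}, with image $H'$. Take $(a,b)$ spread over parameters $B$ for both charts, and put $z=h(a)h'(b)$. Then $h(a)\in zH'$, and $a$ is spread over $B,z$ by Lemma \ref{L:product2}. So $h$ maps a large ball around $a$ into $zH'$, and therefore a large ball around $0$ into $H'$. Thus $T\sub H'$, and by symmetry $H$ and $H'$ have the same torsion.

Consequently $T$ is invariant under conjugation by $G$ and under $\Aut(\CK/K_0)$. Being countable, it lies in $G(\CK_0)$. It is contained in the definable normal abelian subgroup $\bigcap_{g\in G}gHg^{-1}$. Include this subgroup in a $K_0$-definable family $(A_s)$ of normal abelian subgroups of $G$, and put $Y=\bigcup_sA_s$.

For $s$ in $\CK_0$ the group $A_s$ is finite and normal, so the divisible group $T$ centralizes it. As $T\sub G(\CK_0)$ and $\CK_0\prec\CK$, each element of $T$ centralizes every $A_s$. Hence
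\[
T\sub Y\cap C_G(Y)\sub Z(C_G(Y)).
\]
The group on the right is infinite, $K_0$-definable, normal and abelian, a contradiction.

\subsection{The case of residue characteristic $0$}

Note first that a definable subgroup of $(\CO,+)$ containing $1$ equals $\CO$. Indeed, it contains $\mathbb Z$, so by Fact \ref{F:hmin}(1) it contains $j+\m$ for some integer $j$, and hence it contains $\m$. Its image in $\bk$ is an infinite definable subgroup, so it is all of $\bk$.

Since $\CO^n$ is divisible and $(K/\CO)^n$ is torsion-free, $\ker h=\CO^n$. After rescaling, $h$ becomes a homomorphism from $\CO^n$ onto $H$ with kernel $\tau\CO^n$, where $0\ne\tau\in\m$. We claim that $H$ is normal in $G$.

Fix $g\in G$ and $u\in\CO^n$. Define a homomorphism $h':\CO\to L$ by $h'(\lambda)=g\,h(\lambda u)\,g^{-1}$, and let $I=\{\lambda:h'(\lambda)\in H\}$. Note that $h'$ is trivial on $\tau\CO$. We must show that $I=\CO$. By the first paragraph,
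\begin{equation}\label{E:linear}
h'(\lambda)=h(y)\quad\Longrightarrow\quad h'(\mu\lambda)=h(\mu y)\ \text{ for all }\mu\in\CO,
\end{equation}
since the $\mu$ with this property form a definable subgroup containing $1$. In particular $I$ is an ideal.

For $\lambda\in I$ with $|\lambda|\ge|\tau|$, put $\beta_\lambda=\{y\in\CO^n:h(\lambda y)=h'(\lambda)\}$. If $h'(\lambda)=h(y_0)$, then \eqref{E:linear} with $\mu=\tau/\lambda$ gives $y_0\in\lambda\CO^n$. So $\beta_\lambda$ is non-empty, and it is a coset of $(\tau/\lambda)\CO^n$. By \eqref{E:linear} these balls form a chain. By Fact \ref{F:hmin}(5), applied in each coordinate, they have a common point $y$. Then $h'(\lambda)=h(\lambda y)$ for all $\lambda\in I$.

Now define $\Psi:\CO\times\CO^n\to L$ by $\Psi(\lambda,w)=h'(\lambda)\,h(w-\lambda y)$. We have
\begin{align*}
\Psi(\lambda,w)=\Psi(\lambda_1,w_1)
&\iff h'(\lambda-\lambda_1)=h\big(w_1-w+(\lambda-\lambda_1)y\big)\\
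&\iff \lambda-\lambda_1\in I\ \text{ and }\ w_1-w\in\tau\CO^n.
\end{align*}
So $\Psi$ induces an injection of $\CO/I\times(\CO/\tau\CO)^n$ into $L$. If $I=s\m$ with $s\in\CO$, then $s\CO/s\m\cong\bk$ injects definably into $L$, which is $\bk$-free. If $I=s\CO$ with $s\in\m$, then $(\lambda,w)\mapsto\Psi(s\lambda,\tau w)$ is an $(n+1)$-chart on $s^{-1}\CO^{n+1}$. Both are impossible, so $I=\CO$ and $H$ is normal.

Thus $h$ is a homomorphism $\CO^n\to G$ with normal image and with kernel $\tau\CO^n$, for some non-zero $\tau\in\m$. This is a first order property of the parameters of $h$, so such a homomorphism exists over $K_0$. Its image is infinite, normal and abelian, a contradiction. This completes the proof of Proposition \ref{P:K/O}.\qed

\section{Definably semisimple groups}

We now assemble the pieces.

\begin{proof}[Proof of Theorem \ref{T:main}]
Write $G$ for $G(\CK)$. By Proposition \ref{P:Ad}, $C_K$ and $C_{\bk}$ are the kernels of $K_0$-definable linear representations $\Ad_K$ and $\Ad_{\bk}$. Put
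\[
N=C_K\cap C_{\bk},\qquad H_1=C_{\bk}/N,\qquad H_2=C_K/N.
\]
The subgroups $H_1,H_2$ are normal in $G/N$ and intersect trivially, so they commute. The map $\Ad_K$ embeds $H_1$ in a general linear group over $K$, and $\Ad_{\bk}$ embeds $H_2$ in one over $\bk$.

\smallskip
\emph{$N$ is finite.} By Corollary \ref{C:free}, $N$ is $\Gamma$-free and $\bk$-free. Suppose that some $g\in N$ has an infinite conjugacy class in $G$. By Proposition \ref{P:K/O} there is a definable finite-to-one map $F$ from a ball of $K$ into this class. Rescale so that the ball is large. By Lemma \ref{L:select}, on a subball we can write $F(t)=x(t)\,g\,x(t)^{-1}$ with $t\mapsto x(t)\in G$ definable.

Let $B$ contain $g$ and the parameters of these maps, and take $t\notin\acl(B)$ in the subball. Then $t$ is algebraic over $B$ and the coset $x(t)C_G(g)$. So $x(t)$ has the $K$-coordinate $t$, and its dimension drops from $1$ to $0$ when this coset is added to $B$. This contradicts $g\in C_K$.

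Hence the conjugacy classes of $N$ are finite, and of bounded size by compactness. By Lemma \ref{L:BS}, $Z(N)$ has finite index in $N$. But $Z(N)$ is finite by definable semisimplicity, so $N$ is finite.

\smallskip
\emph{$H_1H_2$ has finite index.} If $G$ has almost $\bk$-rank $0$, then by Lemma \ref{L:coord} no element of $G$ has $\bk$-coordinates of positive dimension. In that case $C_{\bk}=G$ and $H_1=G/N$, which also proves the last assertion of the theorem. So assume that $\bk$ is infinite, and put $S=C_G(C_{\bk})$.

Cosets of $C_{\bk}$ are coded by matrices over $\bk$. By Remark \ref{R:hmin}, such parameters do not change $K$-dimension over a model. By Lemma \ref{L:full}, every definable subgroup containing $C_{\bk}$ is therefore $K$-full. This applies to $C_G(s)$ for $s\in S$, so $S\sub C_K$. It now suffices to show that $SC_{\bk}$ has finite index in $G$, that is, that $Q=\Ad_{\bk}(S)$ has finite index in $P=\Ad_{\bk}(G)$.

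We check this in $\CK_0$. The group $Z=S\cap C_{\bk}=Z(C_{\bk})$ is finite, and $Q\cong S/Z$. The definably connected component $Q^0$ thus corresponds to a normal subgroup of $G/Z$, so it is definably semisimple by Lemma \ref{L:ss}. Suppose that $\Ad_{\bk}(g)$ centralizes $Q^0$. Then $[g,s]\in Z$ for all $s$ in a finite index subgroup of $S$, so $C_G(g)\cap S$ has finite index in $S$. Hence, in $\CK$, each coset $xC_G(g)$ is algebraic over $K_0,xS$. By Corollary \ref{C:free}(1), $C_G(g)$ is $\bk$-full, that is, $\Ad_{\bk}(g)=1$. So $C_P(Q^0)=1$, and $Q^0$ has finite index in $P$ by Fact \ref{F:Lie}.

\smallskip
\emph{The factors are definably semisimple.} All the groups and embeddings are defined over $K_0$, so we may pass to $\CK_0$. The group $H_1H_2\cong H_1\times H_2$ is normal of finite index in $G/N$, so it is definably semisimple by Lemma \ref{L:ss}. A normal subgroup of either factor is normal in the product. Hence both factors are definably semisimple.
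\end{proof}

As in \cite{HHP3}, the definably simple case follows at once.

\begin{corollary}
An infinite definably simple non-abelian group interpretable in $\CK_0$ embeds definably in some $\GL_n(K_0)$ or in some $\GL_n(\bk_0)$.
\end{corollary}
\begin{proof}
In Theorem \ref{T:main} we must have $N=1$. One of $H_1,H_2$ is infinite, so it is the whole group.
\end{proof}

\end{document}
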